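# The second flip of the moduli space of stable curves via a slope inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alper, Fedorchuk, Smyth and van der Wyck that the log canonical models of $\overline M_{g,n}$, up to and including the second flip, are good moduli spaces of the stacks of $\alpha$-stable curves. One slope inequality gives both the contraction at each critical value and the Hilbert–Mumford analysis beyond it. A purity argument shows that the contraction is a good moduli space.

## 1. Introduction

The Hassett–Keel program asks for modular descriptions of the models
$$\overline M_{g,n}(\alpha)=\operatorname{Proj}\bigoplus_{m\ge0}H^0\big(\overline{\mathcal M}_{g,n},\lfloor m(K+\alpha\delta+(1-\alpha)\psi)\rfloor\big).$$
For $n=0$, Hassett and Hyeon crossed the critical values $9/11$ and $7/10$ by GIT [HH1, HH2]. Alper, Fedorchuk, Smyth and van der Wyck crossed $2/3$ and allowed all $n$ [AFSW]. Their proof, published as three papers, has three stages:

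1. Prove that $\alpha$-stability is open, classify the closed points, and compute the VGIT chambers of their deformation spaces.
2. Construct proper good moduli spaces by a gluing theorem and an induction on the genus.
3. Prove a nefness theorem, with its equality cases, and deduce projectivity.

Gori, Modin and Pernice have since constructed proper good moduli spaces for closely related stacks [GMP] by verifying the valuative criteria of [AHH]. To our knowledge, [AFSW] remains the only proof of the full theorem.

In this paper we begin with positivity. It produces a morphism from the stack to a projective variety, so that the moduli space only has to be recognized. We prove the following.

**Main Theorem.** *For rational $\alpha\in(45/68,1]$, the $\alpha$-stable curves form an algebraic stack $\overline{\mathcal M}_{g,n}(\alpha)$ of finite type. Its good moduli space is the projective variety $\overline M_{g,n}(\alpha)$, to which a multiple of $K+\alpha\delta+(1-\alpha)\psi$ descends as an ample line bundle. For $\alpha_1=9/11$, $\alpha_2=7/10$, $\alpha_3=2/3$ there are commutative diagrams*
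$$\begin{array}{ccccc}
\overline{\mathcal M}_{g,n}(\alpha_c+\epsilon)&\xrightarrow{\,i_c^+\,}&\overline{\mathcal M}_{g,n}(\alpha_c)&\xleftarrow{\,i_c^-\,}&\overline{\mathcal M}_{g,n}(\alpha_c-\epsilon)\\
\downarrow&&\downarrow&&\downarrow\\
\overline M_{g,n}(\alpha_c+\epsilon)&\xrightarrow{\,j_c^+\,}&\overline M_{g,n}(\alpha_c)&\xleftarrow{\,j_c^-\,}&\overline M_{g,n}(\alpha_c-\epsilon)
\end{array}$$
*in which the $i_c^\pm$ are open immersions and the $j_c^\pm$ are projective. For $n=0$, the map $j_1^+$ contracts $\delta_1$, the map $j_1^-$ is an isomorphism, and $(j_2^+,j_2^-)$, $(j_3^+,j_3^-)$ are flips for $g\ge3$, $g\ge4$ respectively.*

As in [AFSW], the program stops at $9/11$ for $(g,n)=(1,1)$ and at $7/10$ for $(1,2)$ and $(2,0)$. For $(2,0)$ the assertion about stacks is for $\alpha>7/10$. This restriction is necessary: at $7/10$ the curve $y^2=x^3(x-z)z^2$ specializes to two closed points, $y^2=x^3z^3$ and $y^2=x^4z^2$.

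The proof rests on two observations. First, the slope inequality of Theorem 3.1 holds slightly beyond each critical value and requires stability only of the generic fiber. It therefore replaces both the chamber computations and the equality cases, and openness becomes a corollary. Second, an affine étale chart is finite as soon as it is finite in codimension one, where all curves are Deligne–Mumford stable. This replaces the existence theorems. We do not classify closed points or induct on the genus.

**Remark.** Several ingredients are borrowed.

- From [AFSW] come atoms, normalization along generic singularities, the description of limits of outer singularities and of tails, the use of local quotient charts, and the reduction to $n=0$ by attaching fixed curves.
- The weights in Section 2 are those computed in [AFS].
- Tasin and Viviani [TV] destabilize the curves that are not $\alpha$-stable, as we do in Corollary 2.5. They also apply slope inequalities to compactified test configurations of nodal curves.
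- Lemma 3.3 is Xiao's argument [Xi]. Lifting degenerations to charts is an idea from [AHH], and semistability via sections follows [Al, §11].

No result of [AFSW], [AFS], [GMP], [HH1], [HH2] or [TV] is assumed.

### Outline of the paper

Section 2 defines stability and constructs the degenerations we need. Section 3 proves the slope inequality. Section 4 shows that the contraction at a critical value is a good moduli space. Section 5 constructs the contraction and completes the induction on $\alpha$.

### Notation

We work over an algebraically closed field $\mathbb C$ of characteristic zero. All statements are proved over every such field, so they apply to generic fibers, which are always taken geometric. An $A_j$-singularity is $y^2=x^{j+1}$. Put $\Delta=\operatorname{Spec}\mathbb C[[\varpi]]$ and $\Theta=[\operatorname{Spec}\mathbb C[u]/\mathbb G_m]$. The letter $B$ denotes a smooth complete curve. We make finite base changes of one-parameter families without comment. A family is *isotrivial* if its generic fiber is defined over $\mathbb C$.

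## 2. $\alpha$-stability

In this section we define stability and show that all log canonical sections vanish at unstable curves.

### 2.1. Definition of $\alpha$-stability

Let $\mathcal U=\mathcal U_{g,n}$ be the stack of $n$-pointed genus $g$ curves with singularities $A_1,\dots,A_4$ and with $\omega(\sum p_i)$ ample. For $(g,n)=(2,0)$ we allow only $A_1$ and $A_2$. This is a smooth irreducible quotient stack of finite type with affine diagonal. Curves with an $A_j$-singularity have codimension $j$ in it.

Call a point of the normalization of a curve *special* if it lies over a singular or marked point. By ampleness, a rational component has at least two special points and an elliptic component has at least one. Hence all stabilizers of $\mathcal U$ have a torus as identity component.

Let $\kappa=12\lambda-\delta+\psi$, the self-intersection of $\omega(\sum p_i)$. Since $K=13\lambda-2\delta+\psi$,
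$$K+\alpha\delta+(1-\alpha)\psi=(2-\alpha)L_t,\qquad L_t:=\kappa-t\lambda,\qquad t=12-\frac{13}{2-\alpha}.$$
We use the rational parameter $t\in[-1,16/7]$ from now on, with $t<2$ if $(g,n)=(2,0)$. The three critical values and $\alpha=45/68$ become
$$t_2=1,\qquad t_3=2,\qquad t_4=9/4,\qquad t_5=16/7.$$
We also put $t_1=0$, $(\ell_2,\ell_3,\ell_4)=(1,1,4)$, and $b_j=\ell_j(t-t_j)$. Thus
$$b_2=t-1,\qquad b_3=t-2,\qquad b_4=4t-9.$$

**Definition 2.1.** For $j=2,3,4$, a *$j$-tail* is a double cover $y^2=F(x)$ of $\mathbb P^1$, with $F$ monic of degree $j+1$, marked at its one or two smooth points over $\infty$. These are the *elliptic tails*, *elliptic bridges* and *Weierstrass tails*. The *$j$-atom* is the tail with $F=x^{j+1}$.

An *elliptic chain* is a nonempty sequence of bridges, consecutive members being joined by tacnodes at their marked points. A *Weierstrass chain* is defined in the same way, except that its last member is a Weierstrass tail.

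A pointed curve $C$ *contains* such a curve $E$ if there is a finite map $E\to C$ that embeds the unmarked locus of $E$ as an open subset of the unmarked locus of $C$, and sends the markings of $E$ to singular or marked points. These images are the *attaching points*. An attaching point that is marked counts as a node.

**Definition 2.2.** A curve in $\mathcal U$ is *$\alpha$-stable*, or *stable at $t$*, if:

- (S0) It has no $A_j$-singularity with $j\ge2$ and $t<t_j$.
- (S1) If $t>1$, it contains no elliptic tail attached at an $A_1$, $A_3$ or $A_4$.
- (S2) If $t>2$, it contains no elliptic chain with each end attached at an $A_1$ or $A_4$.
- (S3) If $t>9/4$, it contains no Weierstrass chain attached at an $A_1$.

This is the definition of [AFSW]. We write $\mathcal M_t$ for the locus of curves stable at $t$.

Let $R(t)=\bigoplus H^0(\mathcal U,mL_t)$, summed over $m\ge0$ with $mt\in\mathbb Z$. The complement of $\overline{\mathcal M}_{g,n}$ in $\mathcal U$ has codimension at least two, so
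$$\operatorname{Proj}R(t)=\overline M_{g,n}(\alpha).\tag{2.1}$$
For homogeneous $s\in R(t)$ of positive degree, let $\mathcal U_s$ be its nonvanishing locus. A curve is *semistable at $t$* if it lies in some $\mathcal U_s$.

### 2.2. Normalization in families

Consider a one-parameter family in $\mathcal U$. Near a singular point of a fiber it has an equation $y^2=F(x)$, with $F$ monic of degree at most five. The nearby singularities of the generic fiber are the multiple roots of $F$. A generic singularity is *persistent* if it has the same type in every fiber; then $F=(x-a)^{j+1}$ along it.

A generic singularity is *outer* if it joins two different components. Near its closure $F$ must be a square. So outer tacnodes persist. An outer node can fail to persist only by *colliding* with a second node that joins the same two components. There $F=(x-a)^2(x-a')^2$, and the collision has multiplicity $\operatorname{ord}(a-a')$.

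Choose a set of persistent singularities and outer nodes that is closed under collision. *Cutting*, that is, normalizing along this set, gives flat families $\mathcal C_v$ of connected curves, called *pieces*. The markings and the branches of the cut points give sections $\zeta_i$ in their smooth loci. Two of these sections meet only over a collision. Over a complete base put $\psi_i=-\zeta_i^2$ and
$$\kappa_v=\omega_v^2+\sum_i\psi_i,\qquad \lambda_v=\deg\pi_*\omega_v,\qquad m_v=\sum_{i<i'}\zeta_i\cdot\zeta_{i'}.$$
For a singularity $q$ or a tail $E$ of type $j$, write $b_q$ or $b_E$ for $b_j$.

**Lemma 2.3.** *The two branches of a cut tacnode $q$ have the same degree $\psi_q$. If $m$ is the total multiplicity of the collisions of cut nodes, then for all $t$*
$$\deg L_t=\sum_v(\kappa_v-t\lambda_v)+\sum_{q\text{ cut, not a node}}b_q\psi_q+(4-t)m.\tag{2.2}$$

*Proof.* The log dualizing sheaf pulls back to $\omega_v(\sum c_i\zeta_i)$, where $c_i=1$ at markings and $c_i=1,2,2,4$ at $A_1,\dots,A_4$. Its square is $\kappa_v-\sum(c_i-1)^2\psi_i+2m_v$, and $\sum m_v=2m$. This proves the formula for $t=0$.

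To compute $\lambda$, normalize in steps, each replacing $y$ by $y/(x-a)$ along a singular section $\sigma$. A step replaces $\omega$, generated by $dx/y$, with $I_\sigma\omega$. It therefore lowers $\lambda=\deg R\pi_*\omega$ by $\omega\cdot\sigma$.

At a persistent point with current conductor exponent $c$, this number is $(1-c)\psi_i$, computed on either branch. So the branches of a tacnode agree, and the total for an $A_j$ with $j\ge2$ is $-\ell_j\psi_q$. At a node the number is the multiplicity of its collisions with nodes not yet cut. These add up to $m$. ∎

### 2.3. Degenerations

A *degeneration* of a family $S\to\mathcal U$ is an extension to $\Theta\times S$ of the given family at $u=1$. Completing trivially at $u=\infty$ gives a family over $\mathbb P^1$, on which we compute degrees. A line bundle on $\Theta$ has no sections if its degree is negative, and is trivial if its degree is zero. Hence:

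(2.3) *If $\deg L_t<0$, the fiber at $u=1$ is not semistable at $t$. If $\deg L_t=0$, it is semistable exactly when the fiber at $u=0$ is.*

**Lemma 2.4.** *Let $S$ be $\operatorname{Spec}\mathbb C$ or $\Delta$. Suppose a family $S\to\mathcal U$ contains a set $\mathcal E$ of families of tails, without common components and with persistent attaching points. Let $Q$ be a set of persistent non-nodal singularities that includes all non-nodal attaching points and no other points of these tails. Then the family has a degeneration with*
$$\deg L_t=\sum_{q\in Q}b_q-\sum_{E\in\mathcal E}b_E .$$
*Its central fiber is obtained by replacing each tail by an atom, moving each remaining branch at a point of $Q$ onto a new nodally attached $\mathbb P^1$, and stabilizing. A point of $Q$ on no tail of $\mathcal E$ becomes a nodally attached atom.*

*Proof.* Cut at $Q$ and at the attaching points. Degenerate a tail $y^2=x^{j+1}+\sum a_ix^i$ by
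$$y^2=x^{j+1}+\sum a_iu^{d(j+1-i)}x^i,$$
where $d=2$ for $j$ even and $d=1$ for $j=3$. For every other piece, take the product with $\mathbb A^1$ and blow up the branches of $Q$ over $u=0$. In both cases, if $z$ is any formal coordinate along an original branch of $Q$, then $z/u$ is a coordinate along the new section. In particular, $\psi=1$ there.

In suitable coordinates, a point of $Q$ is given by the subring generated by $z^2$ and $z^{j+1}$, or by identifying two branches modulo $z^2$. Impose the same condition in the coordinates $z/u$, and reglue the nodes. The log dualizing sheaf is relatively nef, and it has degree zero only on rational components with two special points, both nodal or marked. Contracting these components [Kn] changes neither $\kappa$ nor $\lambda$.

The blown-up pieces have $\kappa_v=\lambda_v=0$. The degree on a tail depends only on the central fiber with its action, so we may compute it with all $a_i=0$. Cutting the singular point then leaves $\mathbb P^1$-bundles with $\psi=1$ at infinity and $\psi=-1$ at the cut. Thus a $j$-tail contributes $-b_j$, and (2.2) gives the result. ∎

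**Corollary 2.5.** *For $t<16/7$, a curve semistable at $t$ is stable at $t$.*

*Proof.* If (S0) fails at $q$, take $Q=\{q\}$ and $\mathcal E=\emptyset$. The degree is $b_q<0$. Otherwise take the members of the offending tail or chain, and let $Q$ consist of their non-nodal attaching points. The degree is

- $1-t$, $-1$ or $3t-8$ for (S1);
- $2-t$, $3t-7$ or $7t-16$ for (S2);
- $9-4t$ for (S3).

All are negative, so (2.3) applies. ∎

**Lemma 2.6.** *Let all fibers of a family over $\Delta$ be stable at $t_k$, where $k\in\{2,3,4\}$. Suppose the generic fiber contains $E$, which is either a nodally attached $k$-tail or, for $k=4$, a bridge attached at a node and a tacnode. Then the attaching points persist, and $E$ extends to a family of tails.*

*Proof.* We first consider a connected genus one subcurve $Z$ of the special fiber with one or two attaching points, counting markings. Remove rational tails from $Z$ successively, until the dualizing sheaf of the remainder $Z'$ has degree zero on every component. By ampleness, every component of $Z'$ has an attaching point, and every removed tree carries either two attaching points of $Z$ or one non-nodal one. So $Z'$ is an elliptic tail or bridge, and each removed tree leaves a nodal attaching point.

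The singular attaching points of $E$ are outer. They therefore persist, unless $k=3$ and the two nodes collide. A collision would give a subcurve $Z$ attached at one tacnode, and $Z'$ would violate (S1). So we may cut out the closure of $E$. Let $E_0$ be its special fiber.

If $E$ has genus one, take $Z=E_0$. If $Z'\ne Z$, then $Z'$ violates (S1) or (S2). Hence $E_0$ is a tail.

If $(E,q)$ is a Weierstrass tail, then $H^0(\omega_{E_0}(-2q))\neq0$ by semicontinuity. It suffices to show that $E_0$ is irreducible. By (S1) it has no separating node. Suppose $E_0=D\cup Z$, where $D$ is the component containing $q$. The sheaf $\omega_{E_0}$ has positive degree on each component of $Z$, so it has degree $0$ or $1$ on $D$.

In the first case $D=\mathbb P^1$, and $Z$ has genus one and is attached by two nodes or a tacnode. Then $Z'$ violates (S1) or (S2). In the second case $D$ and $Z$ are smooth rational curves. A section of $\omega_{E_0}(-2q)$ then vanishes on $D$, and so lies in $H^0(\omega_Z)=0$. Both cases are impossible.

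Both fibers are thus tails, and cohomology and base change gives an equation $y^2=F(x)$ over $\Delta$. ∎

## 3. The main positivity result

Fix $k\in\{2,3,4\}$. In this section we assume, as the induction in Section 5 will allow, that unpointed curves stable at $t_{k-1}$ are semistable at $t_{k-1}$. For $k=4$ this is assumed only in genus at least three.

**Theorem 3.1.** *Let $t_k\le t\le16/7$. Suppose the fibers of $B\to\mathcal U$ have at worst $A_k$-singularities and the generic fiber is stable at $t$. Then $\deg L_t\ge0$.*

### 3.1. Preliminary positivity results

All families here are over $B$ and have $A$-singularities.

**Lemma 3.2.** *Let $\zeta$ be a section in the smooth locus of a family with integral generic fiber. Suppose the normalization of that fiber has positive genus, or has two points whose closures miss $\zeta$. Then $\zeta^2\le0$.*

*Proof.* Resolve the total space, which is already smooth near $\zeta$. In positive genus, pass to the relatively minimal model. This can only increase $\zeta^2$, and there $\zeta^2=-\omega\cdot\zeta\le0$, since $\omega$ is nef (Arakelov, Kodaira).

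In genus zero, contract all fiber components not meeting $\zeta$. On the resulting $\mathbb P^1$-bundle, two distinct sections miss $\zeta$. Their intersection number is $-\zeta^2$, which is therefore nonnegative. ∎

**Lemma 3.3.** *If the generic fiber is integral of arithmetic genus $h\ge2$ and $\omega$ is relatively nef, then $\omega^2\ge(4-4/h)\lambda$.*

*Proof.* On an integral curve with $A$-singularities, an $r$-dimensional space of sections of $\omega$ has moving part of degree at least $2r-2$ on the normalization. Indeed, if all the sections vanish at a singular point, they are sections of the dualizing sheaf of its blow-up. So we may assume that the base divisor $D$ lies in the smooth locus. Clifford's argument, applied to the multiplication $H^0(D)\times H^0(\omega(-D))\to H^0(\omega)$, then gives the claim.

Let $E_1\subset\dots\subset E_l=\pi_*\omega$ be the Harder–Narasimhan filtration. Let $r_i$ be the ranks, and $\mu_1>\dots>\mu_l$ the slopes of the successive quotients. On a suitable resolution of the total space, with fiber class $\Phi$, the bundle $E_i$ generates $\omega(-Z_i)$, where $Z_1\ge\dots\ge Z_l\ge0$. The class $P_i=\omega-Z_i-\mu_i\Phi$ is nef, since $E_i$ has minimal slope $\mu_i$ [Xi, Lemma 3]. Its fiber degree is $d_i\ge2r_i-2$.

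In particular $Z_l$ is vertical, so $\omega-\mu_l\Phi$ is nef. We may therefore replace $Z_l$ by $0$. For $i\le i'$,
$$P_{i'}^2-P_i^2=(P_{i'}+P_i)(P_{i'}-P_i)\ge(d_i+d_{i'})(\mu_i-\mu_{i'}).$$
Also $\omega^2=P_l^2+(4h-4)\mu_l$. Summing over consecutive indices, with $d_i+d_{i+1}\ge4r_i-2$, gives
$$\omega^2\ge4\lambda-2(\mu_1+\mu_l).$$
The pair $(1,l)$ gives $\omega^2\ge(2h-2)(\mu_1+\mu_l)$. Eliminate $\mu_1+\mu_l$. ∎

**Lemma 3.4.** *Let $v$ be a piece of arithmetic genus $h$ with $N$ sections, whose generic fiber is integral or an elliptic bridge.*

1. *If $h\le1$, then $\kappa_v+\frac{2}{N+h-1}m_v\ge\lambda_v$.*
2. *If $h\ge2$ and the generic fiber has at worst $A_{k-1}$-singularities, then $\kappa_v\ge t_{k-1}\lambda_v$.*
3. *Suppose $\lambda_v>0$. If the generic fiber is a $j$-tail, then $\kappa_v\ge t_j\lambda_v$ and $\psi_i\ge\lambda_v/\ell_j$ for all $i$. If $(h,N)=(2,0)$, then $\kappa_v\ge2\lambda_v$. In all other cases $\kappa_v\ge\frac73\lambda_v$.*

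*Proof.* Resolve the total space at the separating nodes of the fibers; this changes none of the invariants. Then blow down rational tails of fibers successively. We reach a $\mathbb P^1$-bundle if $h=0$, and a family with relatively nef $\omega$ if $h\geq1$.

By ampleness, every rational tail meets some $r\ge1$ of the sections, and this remains true after each step. If $h=0$ then $r\le N-1$, since a reducible fiber has at least two tails. A step preserves $\lambda_v$, does not increase any $\psi_i$, changes $\kappa_v$ by $1-r$, and changes $m_v$ by $\binom r2$. The left side of (1) changes by
$$(r-1)\Big(\frac r{N+h-1}-1\Big)\le0.$$
It therefore suffices to treat the final model.

(1) Here $\omega^2=0$. If $h=0$, sum the equalities $(\zeta_i-\zeta_{i'})^2=0$. If $h=1$, then $\omega$ is pulled back from $B$, so $\psi_i=\lambda_v$. The Hodge index theorem gives $(\zeta_i-\zeta_{i'})^2\le0$, that is, $\zeta_i\cdot\zeta_{i'}\ge-\lambda_v$. Sum again.

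(2) By Lemma 3.2 all $\psi_i\ge0$, so we need only $\omega^2\ge t_{k-1}\lambda_v$. For $k=4$ and $h=2$ this is Lemma 3.3. Otherwise the unpointed generic fiber, being irreducible, is stable at $t_{k-1}$. So some section of a positive multiple of $L_{t_{k-1}}$ is nonzero at it. That section extends to the smooth stack of all genus $h$ curves with $A$-singularities and nef $\omega$, because the complement of $\overline{\mathcal M}_h$ there has codimension two. Its pullback to $B$ gives the inequality.

(3) If $h=1$, then $\psi_i=\lambda_v$ and $\kappa_v=N\lambda_v$. If $h\ge2$, filter $\pi_*\omega$ by order of vanishing along $\zeta_i$. The graded piece of order $o$ embeds in $\zeta_i^*\omega^{o+1}$. Hence $\lambda_v\le\sum(o+1)\psi_i$, summed over the vanishing orders on the generic fiber. In particular $\psi_i>0$, and Lemma 3.3 settles $h\ge3$.

For $h=2$ the orders are $0,2$ at a Weierstrass point and $0,1$ elsewhere. So $\psi_i\ge\lambda_v/4$ or $\psi_i\ge\lambda_v/3$, respectively. Add $\omega^2\ge2\lambda_v$. ∎

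### 3.2. Proof of Theorem 3.1

Cut at all outer nodes and all persistent non-nodal singularities. Every generic $A_k$ persists. So the generic fibers of the pieces are integral, with at worst $A_{k-1}$-singularities. Call $(h,N)$ the *type* of a piece.

*Step 1: two kinds of cuts are undone.* Suppose $\psi_q<0$ at a non-nodal cut point $q$. By Lemma 3.2, each branch of $q$ lies on a rational component with exactly one other special point.

That point cannot be an uncut cusp. If it were, then $k\ge3$ and the piece would be an elliptic tail. By (S1), $q$ would be a cusp, forcing $(g,n)=(2,0)$, where $k=2$. Likewise the two branches of a tacnode $q$ cannot lie on the same piece.

So the pieces at $q$ have type $(0,2)$. On such a piece $\psi_1+\psi_2\ge0$ by the Hodge index theorem, so different points $q$ with $\psi_q<0$ involve different pieces. Reglue all these points.

Also, whenever two pieces of type $(0,3)$ are joined by a colliding pair of nodes, reglue that pair.

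By Lemma 2.3, every new piece has $\lambda_v>0$. Its generic fiber is integral or a bridge. We apply (2.2) to the new decomposition, in which all $b_q$ and $\psi_q$ are nonnegative.

*Step 2: pieces with $\lambda_v\le0$.* By Lemma 3.4(1) and (2), $\kappa_v-t\lambda_v$ is nonnegative if $h\ge2$, and is at least $-2m_v/(N+h-1)$ if $h\le1$. Pieces of type $(0,2)$ or $(1,1)$ have no collisions. So a collision costs at most $1$ per unit of multiplicity on each of its two sides, and at most $2/3$ unless that side has type $(0,3)$ or $(1,2)$.

If $t\le2$, the term $(4-t)m$ covers this cost. If $t>2$, then (S2) excludes a collision on a piece of type $(1,2)$, and Step 1 excludes type $(0,3)$ on both sides. The cost is then at most $5/3<4-t$.

*Step 3: pieces with $\lambda_v>0$.* By Lemma 3.4(3), such a piece contributes nonnegatively unless it is generically a $j$-tail with $t>t_j$. Call these tails *active*. An active tail contributes at least $-b_j\lambda_v/\ell_j$, and $\psi\ge\lambda_v/\ell_j$ at each of its ends.

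Give a non-nodal cut point the capacity $b_q$, and give nodes and markings capacity zero. It suffices to let each active $j$-tail draw nonnegative amounts totaling $b_j$ from its attaching points, without exceeding any capacity. Note that $b_2>b_3\ge2b_4$, because $t\le16/7$.

An active elliptic tail is attached at a cusp, by (S1), and draws $b_2$. An active Weierstrass tail has a non-nodal attaching point, by (S3), and draws $b_4$.

Group the active bridges into maximal chains and cycles joined by tacnodes. In a cycle, each bridge draws $b_3$ from the next tacnode. At an end of a chain, the remaining capacity is:

| End of the chain | Capacity |
|---|---|
| node or marking | $0$ |
| $A_4$ | $b_4$ |
| tacnode on an active Weierstrass tail | $b_3-b_4$ |
| any other point | at least $b_3$ |

By (S2), the two ends are not both of the first two kinds. By (S3), they are not of the first and third kinds. So their capacities add up to at least $b_3$.

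Choose $\theta\in[0,b_3]$ such that the left end has capacity at least $\theta$ and the right end at least $b_3-\theta$. Let every bridge of the chain draw $\theta$ on its left and $b_3-\theta$ on its right. Each interior tacnode supplies exactly $b_3$. ∎

## 4. Existence of good moduli spaces

For $t<16/7$, consider the following statement.

> $\mathrm P(t)$: The locus $\mathcal M_t$ is the open locus of curves semistable at $t$, the ring $R(t)$ is finitely generated, and $\mathcal M_t\to\operatorname{Proj}R(t)$ is a good moduli space.

By Corollary 2.5 it holds trivially when $\mathcal M_t$ is empty. This section proves the following.

**Theorem 4.1.** *Let $k\in\{2,3,4\}$. Suppose that, for all $(g,n)$, the statement $\mathrm P(t)$ holds for $t<t_k$ and curves stable at $t_k$ are semistable at $t_k$. Then $\mathrm P(t_k)$ holds.*

### 4.1. Preparatory material

We use four general facts about finite type stacks with affine diagonal. Recall that a stack is *cohomologically affine* if taking global sections of quasi-coherent sheaves is exact.

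**(G1)** A good moduli space morphism is surjective, universally closed, and universal for maps to algebraic spaces. It commutes with base change, preserves coherence, and has a unique closed point in each fiber. If the identity components of the stabilizers act trivially on a line bundle, then a power of it descends [Al].

**(G2)** A point $x\in\mathcal Z(\mathbb C)$ with reductive stabilizer $G$ has an affine étale chart $([\operatorname{Spec}A/G],w)\to(\mathcal Z,x)$, where $w$ is fixed and its stabilizer maps isomorphically to $G$. If $x$ is closed and $\mathcal Z$ has a good moduli space, the chart can be taken to be a base change from an étale neighborhood in that space [AHR].

**(G3)** Let $\mathcal Z\to Z$ be a good moduli space and $M$ a line bundle. Let $\mathcal Z^{ss}(M)$ be the locus where, locally on $Z$, some section of a positive power of $M$ is nonzero. It has a good moduli space proper over $Z$. Its complement consists of the points having a degeneration in $\mathcal Z$ with $\deg M<0$. By (G2), this is affine GIT for a character [Ki, §2].

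**(G4)** If $\mathcal Z$ has a proper good moduli space $Z$, then, after a finite base change, maps from smooth curves to $Z$ lift to $\mathcal Z$, and rational maps from smooth curves to $\mathcal Z$ extend. This follows from the valuative criterion [AHH, Theorem A.8].

**Lemma 4.2.** *Let $\mathcal V\subset\mathcal U$ be a nonempty open substack of curves semistable at $t$, with a proper good moduli space $V$. Then $R(t)$ is finitely generated and $V\to\operatorname{Proj}R(t)$ is surjective. If moreover $\mathcal V=\mathcal M_t$ is a union of cohomologically affine $\mathcal U_s$ with $s\in R(t)$, then $\mathrm P(t)$ holds.*

*Proof.* Finitely many sections of the same degree define a map $\mathcal V\to V\to\mathbb P^r$. By coherence, $\bigoplus H^0(\mathcal V,mL_t)$ is a finite module over the polynomial ring in these sections. So is its subring $R(t)$. The map $V\to\operatorname{Proj}R(t)$ is proper and dominant, hence surjective. For the last claim, use Corollary 2.5 and $\Gamma(\mathcal U_s,\mathcal O)=R(t)_{(s)}$. ∎

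Write $\mathcal X^+$ for the locus $\mathcal M_t$ with $t_{k-1}<t<t_k$. Suppose $\mathrm P(t)$ holds for two such values of $t$. Then $\mathcal X^+$ has a projective good moduli space $X^+$, to which multiples of both $\kappa$ and $\lambda$ descend.

The class $\kappa$ is ample on $\overline M_{g,n}$ [Co]. By Corollary 2.5, $\overline{\mathcal M}_{g,n}$ is therefore the semistable locus of $L_0=\kappa$. Since sections of multiples of $\kappa$ descend to $X^+$, we obtain:

(4.1) *The separated stack $\mathcal X^\circ=\mathcal X^+\cap\overline{\mathcal M}_{g,n}$ is the preimage of an open subset $X^\circ\subset X^+$.*

For the rest of this section, assume the hypotheses of Theorem 4.1. Put $L=L_{t_k}$, $\mathcal X=\mathcal M_{t_k}$ and $Y=\operatorname{Proj}R(t_k)$. Thus $\mathcal X^+\subset\mathcal X$ is the locus without $A_k$-singularities. Lemma 4.2, applied to $\mathcal X^+$, shows that $R(t_k)$ is finitely generated and that $\phi:\mathcal X\to Y$ is surjective. By construction $\phi_*\mathcal O=\mathcal O_Y$. It remains to prove that $\phi_*$ is exact.

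### 4.2. Families in a fiber

By (2.3), a degeneration with $\deg L=0$ of a family in $\mathcal X$ stays in $\mathcal X$.

**Proposition 4.3.** *Let $(B^\circ,0)$ be a smooth pointed curve, and let $B^\circ\to\mathcal X$ be a non-isotrivial family contracted by $\phi$. Its restriction to the formal disc $\Delta$ at $0$ has a degeneration in $\mathcal X$ that increases the dimension of the automorphism group of the generic fiber.*

*Proof.* In a quotient stack, the boundary of an orbit has larger stabilizers. So it suffices to find a degeneration with $\deg L=0$ that changes the generic fiber $C$.

Define a *block* to be a nodally attached $k$-atom or, when $k=4$, a chain of three smooth rational curves joined by two tacnodes and nodally attached at its two ends. Blocks have no moduli.

If $C$ has an $A_k$-singularity $q$ outside the blocks, then $q$ persists. Lemma 2.4 with $Q=\{q\}$ has degree $b_k=0$ and creates a new block. So assume there is no such $q$.

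*Reduction to a complete family without blocks.* Each component of a block carries at most one node, and that node is outer, so it persists. Cut off the blocks. The remaining pieces $\mathcal C_v$ are pointed families stable at $t_k$, whose generic fibers have no $A_k$. By (G4) we can complete them over $B\supset B^\circ$, keeping the fibers over $B^\circ$ and taking the new fibers in the stacks $\mathcal X^+$.

Glue constant blocks back on. The fibers are still stable at $t_k$. Indeed, a node in the interior of a tail or chain either lies on a single component or is one of two nodes joining the same components. So a forbidden subcurve would lie in a single piece or block.

The glued family agrees generically with the given one, so it is contracted and has $\deg L=0$. Each $\mathcal C_v$ has $\deg L\ge0$ by semistability, and hence has $\deg L=0$. One of them is non-isotrivial. It suffices to degenerate that one, because automorphism dimensions add under nodal gluing. We may thus assume that the family is complete, that $\deg L=0$, and that $C$ lies in $\mathcal X^+$ and has no blocks.

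*Case 1: $C$ is stable slightly beyond $t_k$.* Then $\deg L_t\ge0$ on both sides of $t_k$, by semistability on the left and Theorem 3.1 on the right. So $\deg L_t=0$ for all $t$. For $t$ slightly less than $t_k$, a section in $R(t)$ that is nonzero at $C$ therefore has no zeros on $B$. Hence the whole family lies in $\mathcal X^+$ and is contracted in $X^+$.

By (G2), the fiber of $\mathcal X^+\to X^+$ containing it is $[\operatorname{Spec}A/G]$, where $G^\circ$ is a torus and the unique closed orbit is a fixed point. Lift $\Delta$ to $\operatorname{Spec}A$. Some cocharacter of $G^\circ$ drives the generic point of $\Delta$ to the fixed point. Existence of the limit is a closed condition, so this cocharacter degenerates all of $\Delta$. The degeneration changes $C$, because the family is not isotrivial.

*Case 2: $C$ is not stable slightly beyond $t_k$.* Then $C$ contains a nodally attached $k$-tail or, for $k=4$, a nodally attached Weierstrass chain of length at least two. Let $E$ be the tail, or the first bridge of the chain. By Lemma 2.6 it extends over $\Delta$.

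Apply Lemma 2.4 to $E$, with $Q$ consisting of its tacnodal attaching point if it has one. The degree is $-b_k=0$ or $b_3-b_3=0$. The central fiber has a block, so it differs from $C$. ∎

### 4.3. Proof of Theorem 4.1

Let $y\in Y(\mathbb C)$, and choose a closed point $x\in\phi^{-1}(y)$. Take a chart
$$f:(\mathcal W,w)\to(\mathcal X,x),\qquad\mathcal W=[\operatorname{Spec}A/G],$$
as in (G2). Let $W=\operatorname{Spec}A^G$, and let $\bar w\in W$ be the image of $w$. There is an induced map $W\to Y$.

*Step 1: degenerations lift.* Let $\gamma:\Delta\to\mathcal W$ send the closed point to $w$. We claim that every degeneration $\Theta\times\Delta\to\mathcal X$ of $f\gamma$ lifts to a degeneration of $\gamma$.

The pullback of $f$ is given by a graded étale $\mathbb C[[\varpi]][u]$-algebra $A'$. Since $x$ is closed, $\Theta\times\{0\}$ maps into the residual gerbe of $x$, which is isomorphic to that of $w$. This gives a graded section $A'\to\mathbb C[u]$ modulo $\varpi$. By étaleness it lifts uniquely modulo each $\varpi^r$. The limit, taken in each degree, is a graded section $A'\to\mathbb C[[\varpi]][u]$. By uniqueness it restricts to $\gamma$ at $u=1$.

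*Step 2: $W\to Y$ is quasi-finite at $\bar w$.* Otherwise some irreducible curve $\Gamma\subset W$ through $\bar w$ is contracted. Among the irreducible closed substacks of $\mathcal W$ with image $\Gamma$, choose one whose generic stabilizer has the largest dimension. It contains $w$, by (G1).

Take a curve in this substack that passes through $w$ and dominates $\Gamma$. The resulting family is non-isotrivial, since $f$ is quasi-finite. Also $f$ preserves stabilizer dimensions. So Proposition 4.3 and Step 1 give a point of $\mathcal W$ over the generic point of $\Gamma$ with a stabilizer of larger dimension. Its closure contradicts our choice.

*Step 3: after shrinking $W$, we have $f^{-1}(\mathcal X^+)=\mathcal W^{ss}(\lambda)$.* At a point of $\mathcal X^+$ there are nonvanishing sections in $R(t_k)$ and in $R(t)$ for some $t<t_k$. A ratio of their powers is a section of a positive power of $\lambda$, defined locally on $Y$. This proves one inclusion.

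Shrink $W$ so that every irreducible component of $f^{-1}(\mathcal X\setminus\mathcal X^+)$ contains $w$. If one of them met $\mathcal W^{ss}(\lambda)$, there would be an arc through $w$ whose generic point lies in $\mathcal W^{ss}(\lambda)$ and has an $A_k$-singularity $q$. Lemma 2.4 with $Q=\{q\}$ gives a degeneration with $\deg L=0$ and $\deg\lambda=-\ell_k<0$. It lifts by Step 1, contradicting (G3).

*Step 4: the chart becomes finite.* By Step 2 and Zariski's main theorem, there is a connected affine étale neighborhood $V$ of $y$ such that $W\times_YV$ has a nonempty open and closed subscheme finite over $V$. Replace $W$ by this subscheme and $\mathcal W$ by its preimage. We get an affine étale map $f:\mathcal W\to\mathcal X_V$.

By Step 3 and (G3), $f^{-1}(\mathcal X_V^+)$ is universally closed over $V$, and hence over the separated $V$-scheme $X_V^+$. By (4.1), $f^{-1}(\mathcal X_V^\circ)$ is then universally closed over $X_V^\circ$, and hence over the separated stack $\mathcal X_V^\circ$. Being affine, $f$ is finite over $\mathcal X_V^\circ$.

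The complement of $\mathcal X_V^\circ$ in $\mathcal X_V$ consists of non-nodal curves, so it has codimension at least two. It follows that $f$ is finite everywhere. Indeed, smooth-locally $f$ is given by an étale algebra $A_1$ over a normal domain $A_0$. The characteristic polynomial of any $a\in A_1$ has coefficients that are regular in codimension one. They therefore lie in $A_0$, and $a$ is integral.

*Step 5: conclusion.* The stack $\mathcal X_V$ is connected, since $\Gamma(\mathcal X_V,\mathcal O)=\Gamma(V,\mathcal O)$. So $f$ is a finite étale cover. By the trace, every quasi-coherent sheaf $\mathcal F$ on $\mathcal X_V$ is functorially a summand of $f_*f^*\mathcal F$. As $\mathcal W$ is cohomologically affine, so is $\mathcal X_V$. These neighborhoods $V$ cover $Y$, so $\phi$ is a good moduli space. ∎

## 5. Projectivity of the good moduli spaces

In this section we complete the proof of the Main Theorem.

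**Theorem 5.1.** *The statement $\mathrm P(t)$ holds for all $t<16/7$.*

Since $\kappa$ is ample and $\lambda$ is nef on $\overline M_{g,n}$, Corollary 2.5 gives $\mathrm P(t)$ for $t\le0$ and for small $t>0$. We induct on $k\in\{2,3,4,5\}$. Assume that for each $(g,n)$ there is an $\epsilon>0$ such that $\mathrm P(t)$ holds for $t<t_{k-1}+\epsilon$. In particular $\mathcal X^+\to X^+$ exists, (4.1) holds, and Theorem 3.1 is available with index $\min(k,4)$.

### 5.1. Semiampleness at a critical value

We use two results of birational geometry for a projective klt pair $(M,D)$.

- If $K_M+D$ is big, the Proj of its section ring is its log canonical model. With the pushed-forward boundary this model is klt, and its log canonical divisor is the tautological ample class ([BCHM, Theorem 1.2], [KM, §3.8]).
- A nef $\mathbb Q$-Cartier divisor $N$ is semiample if $aN-K_M-D$ is ample for some $a>0$ [KM, Theorem 3.3].

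**Proposition 5.2.** *Every curve in $\mathcal X^+$ is semistable at $t_k$.*

*Proof.* Attaching a fixed smooth genus three curve at each marking preserves stability, $\kappa$ and $\lambda$. Pulling back sections, we may therefore assume $n=0$. If $g=2$ and $k=3$, then $L_2=10\lambda-\delta=\delta_1$, and the equation of $\delta_1$ is the required section. We set this case aside.

By (G4) and Theorem 3.1, $L_{t_k}$ is nef on $X^+$. For $0\le\alpha<1$, the class $K+\alpha\delta$ is the pullback of $K_{\overline M_g}+D_\alpha$. Here $D_\alpha$ is an effective boundary, affine-linear and increasing in $\alpha$. The pair $(\overline M_g,D_\alpha)$ is klt, being locally a finite quotient of a normal crossing pair with coefficients $\alpha$.

By (4.1), $X^+$ is birational to $\overline M_g$. So it is the log canonical model of $(\overline M_g,D_\alpha)$ for all $\alpha$ corresponding to $t\in(t_{k-1},t_{k-1}+\epsilon)$. Let $D_\alpha^+$ be the pushed-forward boundary. By linearity,
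$$K_{X^+}+D_\alpha^+=(2-\alpha)L_t$$
is $\mathbb Q$-Cartier for every $\alpha$. Decreasing the boundary shows that $(X^+,D_0^+)$ is klt. A positive multiple of $L_{t_k}$ is the sum of $K_{X^+}+D_0^+$ and an ample class. Hence $L_{t_k}$ is semiample on $X^+$.

It remains to extend its sections from $\mathcal X^+$ to $\mathcal U$. The only possible missing divisor is $\delta_1$. A pole of order $a>0$ along it would give a section of $mL_{t_k}+a\delta_1$ not vanishing identically on $\delta_1$. But $\delta_1$ is swept out by complete families of elliptic tails attached to a fixed curve. On these $\kappa=\lambda=-\delta_1>0$, so that bundle has negative degree, as $t_k\ge1$. This is a contradiction. ∎

**Corollary 5.3.** *The statement $\mathrm P(t)$ holds for $t<t_k$. If $k\le4$, every curve stable at $t_k$ is semistable at $t_k$.*

*Proof.* Let $t_{k-1}<t'<t<t_k$, with $t'$ close to $t_{k-1}$. At a point of $\mathcal X^+$, choose nonvanishing sections $s'\in R(t')$ and $s''\in R(t_k)$. A monomial $s$ in both lies in $R(t)$. The stack $\mathcal U_s$ is affine over $\mathcal U_{s'}\subset\mathcal X^+$, so it is cohomologically affine. Lemma 4.2 gives $\mathrm P(t)$.

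Now let $C$ be stable at $t_k$. Normalize its $A_k$-singularities, attach a smooth $k$-tail nodally in place of each, and stabilize. Call the result $C'$. By Lemma 2.4, $C$ and $C'$ have degenerations with $\deg L_{t_k}=0$ and the same central fiber. By (2.3) and Proposition 5.2, it suffices to show that $C'\in\mathcal X^+$.

For $k=2$ this is clear. For $k=3,4$, a subcurve of $C'$ forbidden at $t_k$ cannot contain a new tail. It therefore comes from a subcurve of $C$, in which some attaching nodes may be replaced by $A_k$-singularities. Conditions (S1) and (S2) forbid that subcurve too. ∎

### 5.2. Proof of Theorem 5.1

If $k=5$, or if $k=3$ and $(g,n)=(2,0)$, the first part of Corollary 5.3 finishes the proof. Otherwise Theorem 4.1 gives the good moduli space $\mathcal X\to Y$ at $t_k$. We must pass slightly beyond $t_k$.

Put $\mathcal X^-=\mathcal X^{ss}(-\lambda)$. By (G3) it has a proper good moduli space $X^-$. It is covered by finitely many cohomologically affine substacks $\mathcal U_s\cap\{e\ne0\}$, where $s\in R(t_k)$ and $e\in H^0(\mathcal U_s,-r\lambda)$ with $r>0$.

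For large $a$, the section $s^ae$ extends to $\mathcal U$. For every $t$ slightly larger than $t_k$, some monomial in $s$ and $s^ae$, with positive exponents, lies in $R(t)$. So $\mathcal X^-$ is a union of cohomologically affine nonvanishing loci of elements of $R(t)$. By Corollary 2.5, $\mathcal X^-\subset\mathcal M_t$.

Conversely, a curve in $\mathcal M_t$ lies in $\mathcal X$. Any degeneration of it in $\mathcal X$ has $\deg L_{t_k}=0$, because a multiple of $L_{t_k}$ descends to $Y$. Theorem 3.1, applied over $\mathbb P^1$, gives
$$0\le\deg L_t=(t-t_k)\deg(-\lambda).$$
By (G3) the curve lies in $\mathcal X^-$. Thus $\mathcal X^-=\mathcal M_t$, and Lemma 4.2 gives $\mathrm P(t)$. This completes the induction. ∎

### 5.3. Proof of the Main Theorem

Theorem 5.1 and (2.1) give the stacks, their good moduli spaces and the ample classes. The maps $i_c^\pm$ are the inclusions $\mathcal X^\pm\subset\mathcal X$ of open substacks of $\mathcal U$, with $k=c+1$. By (G1) they induce morphisms $j_c^\pm$ between projective varieties. These varieties are normal, since $\mathcal U$ is smooth.

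Now let $n=0$. At a point of $\mathcal X^+\cap\mathcal X^-$, multiplying sections from the two sides of $t_k$ gives a nonvanishing $s\in R(t_k)$ with $\mathcal U_s\subset\mathcal X^+\cap\mathcal X^-$. So this intersection is the preimage of an open subset of $Y$, over which both $j_c^\pm$ are isomorphisms.

Its complement in $\mathcal X^-$ consists of curves with an $A_k$-singularity, and contains no divisor. Its complement in $\mathcal X^+$ is $\delta_1$ for $c=1$. For $c=2,3$ that complement contains no divisor, since smooth curves and general members of the other boundary divisors are stable at every $t$. A divisor of $X^\pm$ is generically Cartier, so its preimage contains a divisor. Hence all the maps except $j_1^+$ are isomorphisms in codimension one.

The class $\lambda$ is $j_c^+$-ample, and $-\lambda$ is $j_c^-$-ample. So $K+(\alpha_c-\epsilon)\delta$ is $j_c^+$-antiample and $j_c^-$-ample.

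For $g\ge k$, attach a varying smooth $k$-tail to a fixed general smooth curve. This family is nonconstant in $X^+$ by (4.1), and is contracted in $Y$ by Lemma 2.4. So $j_1^+$ contracts $\delta_1$, and the other two pairs are flips in the stated genera. For $g=3$ nothing changes at $2/3$, since an $A_4$-singularity or a nodally attached Weierstrass tail would force a violation of (S1).

Finally let $c=1$. The stabilizer tori of $\mathcal X$ come from nodally attached $2$-atoms and, for $g=2$, from the bicuspidal curve. The weights of $(\lambda,\delta_1)$ on them are $(1,-1)$ and $(0,0)$ respectively. So a multiple of $\lambda+\delta_1$ descends to $Y$. Since $\delta_1$ misses $\mathcal X^-$, the $j_1^-$-ample class $-\lambda$ is pulled back from $Y$. Therefore $j_1^-$ is finite and birational onto a normal variety, and hence an isomorphism. ∎
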